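\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,slashed}
\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\GeV}{{\rm\,GeV}}
\begin{document}

\begin{center}
{\Large\bf Analytic results for identical particle and lepton mass effects
in the decay $H\to Z^\ast Z^\ast\to\ell^+\ell^-\ell^+\ell^-$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We treat analytically the interference between the two lepton pairings in
$H\to Z^\ast Z^\ast\to\ell^+\ell^-\ell^+\ell^-$. For arbitrary lepton mass and
$Z$ width, we obtain the triply differential tree-level spectrum of an
oppositely charged pair in terms of logarithms and square roots. The single
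angle distribution becomes a one-dimensional integral. For massless leptons
and $m_H<\sqrt2\,m_Z$ the interference factorises after an integral
transformation, and its five-dimensional phase space integral reduces to a
double integral over dilogarithms. We show that the interference rate has a
convergent expansion in $\Gamma_Z/m_Z$ and determine its odd part for massive
leptons. For massless leptons we give the narrow width coefficient exactly, and
we prove that the constant term is positive and the linear term negative.
\end{abstract}

\noindent Keywords: Higgs decay into four leptons; exchange interference;
narrow width expansion

\section{Introduction}
When the Higgs boson decays into four leptons of one flavour, the leptons can
be assigned to the two $Z$ bosons in two ways. The interference of the two
assignments raises the rate by about $10\,\%$. It has been proposed as a test
of the indistinguishability of muons~\cite{AS}, and it has to be modelled in
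measurements of the $ZZ^\ast$ spin density matrix~\cite{ATLAS}.

For distinguishable lepton pairs the angular integrations are elementary, also
for massive leptons~\cite{KM,KV,BGKK}. For identical massless leptons the
unintegrated matrix element is known analytically~\cite{CHV}, and Monte Carlo
programs integrate it including radiative corrections~\cite{BDDW,Hto4l}.
Identical massive leptons were studied by Groote, Kaldam\"ae and
Naeem~\cite{GKN}, whose work is our starting point. They regarded the angular
integrations of the interference as analytically intractable and computed rates
and single angle distributions with VEGAS. They found that the ratio of the
nondiagonal to the diagonal rate approaches roughly $5\,\Gamma_Z/m_Z$ for small
width. Recently, Zhou et al.~\cite{Zhou} considered the pair spectrum in the
related decay $H\to\ell^+\ell^-\nu\bar\nu$, again without a closed form for the
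integrals over the crossed propagators.

In this paper we go beyond these results in three respects. First, we give the
complete spectrum of an $\ell^+\ell^-$ pair in closed form, exact in the lepton
mass and in the width, Eq.~(\ref{spectrum}). Second, we factorise the massless
interference rate, Eq.~(\ref{fact}), so that it needs no more integrations than
the diagonal rate. Third, we replace the numerical extrapolation to small
widths by a convergent expansion, Eqs.~(\ref{expansion})--(\ref{signs}). We
have not found these results in the literature. The two-denominator angular
integral that we use is familiar from QCD~\cite{vN,LWZ}, and the massless phase
space measure is standard~\cite{GGH}. We work at tree level and perform no
numerical integrations.

Sec.~2 contains the rate calculation for the $Z^\ast Z^\ast$ diagrams, called
class~I in Ref.~\cite{GKN}, and the narrow width expansion. In Sec.~3 we derive
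the single angle distribution. Sec.~4 deals with the class~II diagrams, which
contain the lepton Yukawa coupling, and Sec.~5 concludes. The traces and two
longer proofs are placed in the Appendices.

\section{The rate calculation}
Let $p_1,p_2$ be the momenta of the positive and $p_3,p_4$ those of the negative
leptons, all of mass $m$, and let $P$ be their sum. The pair momenta are
$p_a=p_1+p_3$, $p_b=p_2+p_4$, $p_c=p_1+p_4$ and $p_d=p_2+p_3$. We use
\begin{gather}
s_i=p_i^2,\quad t_i=s_i-2m^2,\quad D_i=s_i-z\quad(i=a,b,c,d),\qquad
z=m_Z^2-im_Z\Gamma_Z,\nonumber\\
u=2p_1p_2,\quad w=2p_3p_4,\quad e_j=2Pp_j=2m_HE_j,\quad
\omega=p_ap_b=\tfrac12(m_H^2-s_a-s_b),\nonumber\\
R_a=\omega^2-s_as_b-\tfrac14(e_1-e_3)^2,\qquad
R_b=\omega^2-s_as_b-\tfrac14(e_2-e_4)^2 .
\end{gather}
In Secs.~2.1 and 2.2 a prime denotes the exchange $p_3\leftrightarrow p_4$,
i.e.\ $a\leftrightarrow c$, $b\leftrightarrow d$ and $e_3\leftrightarrow e_4$.
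The couplings $v_\ell=-1+4\sin^2\theta_W$ and $a_\ell=-1$ enter through
\begin{equation}
g_\pm=a_\ell^2\pm v_\ell^2,\qquad G=a_\ell^4+6a_\ell^2v_\ell^2+v_\ell^4,\qquad
\eta=2a_\ell m/m_Z^2 .
\end{equation}

As in Ref.~\cite{GKN} we use the unitary gauge with a fixed width in the
denominators. By the Dirac equation, the term $q^\mu q^\nu/m_Z^2$ of the
propagator can be absorbed into the vertex
$V^\mu(q)=\gamma^\mu(v_\ell-a_\ell\gamma_5)+\eta q^\mu\gamma_5$. The amplitude
is $M_A-M_B$, where
\begin{equation}
M_A=C\,\frac{\bar u_3V^\mu(p_a)v_1\;\bar u_4V_\mu(p_b)v_2}{D_aD_b},\qquad
C=\frac{e^3m_Z}{16\sin^3\theta_W\cos^3\theta_W},
\end{equation}
and $M_B$ follows by exchanging the leptons 3 and 4. We drop terms linear in
$\epsilon_{\mu\nu\rho\sigma}p_1^\mu p_2^\nu p_3^\rho p_4^\sigma$. They are odd
under a reflection and cancel in every distribution of scalar products. The
spin sum then reads
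\begin{equation}\label{square}
\sum|M_A-M_B|^2=C^2\left[\frac{N_A}{|D_aD_b|^2}+\frac{N_B}{|D_cD_d|^2}
+2\real\frac N{D_aD_bD_c^*D_d^*}\right].
\end{equation}
The first two terms give the diagonal rate $\Gamma^{AA}$, and the last one
gives the nondiagonal rate $\Gamma^{AB}$.

\subsection{The diagonal contribution}
With $f_i=\eta^2(s_i-2m_Z^2)$, the symmetric part of the lepton tensor of the
pair $a$ is
\[
4g_+(p_1^\mu p_3^\nu+p_3^\mu p_1^\nu-g^{\mu\nu}p_1p_3)+4m^2g_-g^{\mu\nu}
+2f_ap_a^\mu p_a^\nu .
\]
The antisymmetric parts of the two tensors contract to
$32a_\ell^2v_\ell^2(uw-t_ct_d)$. Hence $N_B=N_A'$ and
\begin{align}\label{NA}
N_A={}&8Guw+8g_-^2(t_ct_d+8m^4)-16m^2g_+g_-(t_a+t_b)+4f_af_b\omega^2\nonumber\\
&+4f_b(g_+R_a+4m^2a_\ell^2s_b)+4f_a(g_+R_b+4m^2a_\ell^2s_a).
\end{align}

\subsection{The nondiagonal contribution}
The interference numerator was omitted from Ref.~\cite{GKN} because of its
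length. It becomes short if it is ordered in powers of $\eta$. In Appendix~A we
derive
\begin{align}\label{N}
N={}&-T_{00}+\eta(T_{10}+T_{10}')-\eta^2(T_{11}+\omega T_{20}+\omega'T_{20}')
\nonumber\\&+\eta^3(\omega'T_{12}+\omega T_{12}')-\eta^4\omega\omega'T_{22},
\end{align}
where
\begin{align}\label{T}
T_{00}={}&-8Guw+8m^2g_+g_-(t_a+t_b+t_c+t_d)+8m^2g_-^2(u+w-4m^2),\nonumber\\
T_{10}={}&8a_\ell m(s_a+s_b)(g_-\omega-2m^2g_+)
-4a_\ell m(a_\ell^2+3v_\ell^2)(R_a+R_b),\nonumber\\
T_{20}={}&4g_-s_as_b-8m^2g_+\omega,\nonumber\\
T_{12}={}&2a_\ell m\left[R_a+R_b+(s_a+s_b)(s_c+s_d)\right],\nonumber\\
T_{22}={}&s_as_b+t_ct_d-uw+4m^2\omega,\nonumber\\
T_{11}={}&2g_+(e_1s_bs_d+e_2s_as_c+e_3s_bs_c+e_4s_as_d-m_H^2T_{22})\nonumber\\
&+4m^2a_\ell^2\left[e_1^2+e_2^2+e_3^2+e_4^2-2(s_a+s_b)(s_c+s_d)\right].
\end{align}
For $m=0$ one recovers the known result $N=8Guw$.

Four leptons at rest provide a check that involves all six traces. In this case
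the product of currents in $M_A$ is, up to phase conventions,
$4m^2(a_\ell^2F_S^2\,1\otimes1-v_\ell^2\,\vec\sigma\otimes\vec\sigma)$ with
$F_S=1-4m^2/m_Z^2$. The Pauli algebra gives
$N=-32m^4(a_\ell^4F_S^4-6a_\ell^2v_\ell^2F_S^2-3v_\ell^4)$, and so does
Eq.~(\ref{N}).

\subsection{The phase space integration}
We fix $s_a$ and the energies $E_1,E_3$ in the Higgs rest frame. Up to a
rotation, this specifies the pair $(p_1,p_3)$ completely. It also fixes
\begin{equation}
s_b=m_H^2+s_a-2m_H(E_1+E_3),\qquad k_j=p_jp_b=m_HE_j-\tfrac12s_a\quad(j=1,3)
\end{equation}
and $\beta_b=\sqrt{1-4m^2/s_b}$. The phase space element is
$\beta_b\,ds_a\,dE_1dE_3\,\langle\cdots\rangle/(512\pi^5)$, where the brackets
denote the average over the direction $\vec n$ of $\vec p_4$ in the rest frame
of $p_b$. In this frame
\begin{gather}
s_c=2m^2+k_1+\vec c\cdot\vec n,\qquad s_d=2m^2+k_3+\vec d\cdot\vec n,\\
c^2=\beta_b^2(k_1^2-m^2s_b),\quad d^2=\beta_b^2(k_3^2-m^2s_b),\quad
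\vec c\cdot\vec d=\beta_b^2(\tfrac12s_bt_a-k_1k_3),\nonumber
\end{gather}
with $\vec c=-\beta_b\sqrt{s_b}\,\vec p_1$ and
$\vec d=\beta_b\sqrt{s_b}\,\vec p_3$. All other invariants are linear in $s_c$
and $s_d$,
\begin{equation}\label{linear}
u=2k_1-t_c,\quad w=2k_3-t_d,\quad e_2=s_b+2k_1+s_d-s_c,\quad
e_4=s_b+2k_3+s_c-s_d .
\end{equation}
Therefore $N_A$, $N$ and $N_B$ are polynomials in $(s_c,s_d)$ of total degree at
most 2, 3 and 4, respectively, and of degree at most 3 in each variable.
Expanding such a polynomial $F$ about the poles gives the finite sum
\begin{equation}\label{K}
K[F;z_1,z_2]:=\left\langle\frac{F(s_c,s_d)}{(s_c-z_1)(s_d-z_2)}\right\rangle
=\sum_{j,k=0}^3\frac{\partial_1^j\partial_2^kF(z_1,z_2)}{j!\,k!}\,I_{j-1,k-1},
\end{equation}
where $I_{jk}=\langle(s_c-z_1)^j(s_d-z_2)^k\rangle$. We define
\begin{gather}
x_c=2m^2+k_1-z_1,\quad x_d=2m^2+k_3-z_2,\quad Q_c=x_c^2-c^2,\quad
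Q_d=x_d^2-d^2,\nonumber\\
W=x_cx_d-\vec c\cdot\vec d,\quad\Lambda=W^2-Q_cQ_d,\quad
r=\vec c\cdot\vec d/c^2,\quad y=x_d-rx_c,
\end{gather}
and $\sigma={\rm sign}(\imag z_1\imag z_2)$. With principal logarithms, the
required integrals are
\begin{align}\label{I}
I_{-1,-1}&=\frac1{2\sqrt\Lambda}\left[\ln\frac{\sigma(W+\sqrt\Lambda)}{Q_c}
-\ln\frac{\sigma(W-\sqrt\Lambda)}{Q_c}\right],\nonumber\\
I_{-1,0}&=L:=\frac1{2c}\ln\frac{x_c+c}{x_c-c},\qquad I_{-1,1}=yL+r,\nonumber\\
I_{-1,2}&=y^2L+2ry+r^2x_c+\frac{d^2-r^2c^2}{2c^2}(x_c-Q_cL),\nonumber\\
I_{00}&=1,\quad I_{10}=x_c,\quad I_{20}=x_c^2+\tfrac13c^2,\quad
I_{11}=x_cx_d+\tfrac13\vec c\cdot\vec d,
\end{align}
together with those obtained by $c\leftrightarrow d$.

To obtain the first line, note that $\tau(s_c-z_1)+\sigma(s_d-z_2)$ has a
nonzero imaginary part for all $\tau\ge0$. A Feynman parameter and the identity
$\langle(X+\vec X\cdot\vec n)^{-2}\rangle=1/(X^2-\vec X^2)$ give
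\[
I_{-1,-1}=\sigma\int_0^\infty\frac{d\tau}{Q_c\tau^2+2\sigma W\tau+Q_d}.
\]
The denominator has no zero on the path, which fixes the branches. For
$I_{-1,k}$ we write $s_d-z_2=y+r(s_c-z_1)+(\vec d-r\vec c\,)\cdot\vec n$ and
average over the azimuth around $\vec c$. Odd powers of the last term drop out,
and even powers become polynomials in $s_c$. For instance, its square becomes
$\frac12(d^2-r^2c^2)(1-(\vec c\cdot\vec n)^2/c^2)$.

The second term in Eq.~(\ref{square}) takes the form~(\ref{K}) by
$|D_i|^{-2}=(1/D_i-1/D_i^*)/(z-z^*)$. Including the statistical factor $1/4$, we
arrive at the closed form of the pair spectrum,
\begin{align}\label{spectrum}
\frac{d\Gamma}{ds_a\,dE_1dE_3}=\cN\beta_b\bigg\{&
\frac{\langle N_A\rangle}{|D_aD_b|^2}
+\frac{\real\left(K[N_B;z,z^*]-K[N_B;z,z]\right)}{2m_Z^2\Gamma_Z^2}\nonumber\\
&+2\real\frac{K[N;z^*,z^*]}{D_aD_b}\bigg\},\qquad
\cN=\frac{\alpha^3m_Z^2}{2^{14}\pi^2m_H\sin^6\theta_W\cos^6\theta_W}.
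\end{align}
Here $\langle N_A\rangle$ follows from the last line of Eq.~(\ref{I}). The result
holds for all masses and all $\Gamma_Z>0$. It is normalised so that its integral
is the decay rate.

\subsection{Factorisation of the massless interference}
For $m=0$ the total interference can be reduced further. We assume
$x=m_H^2/m_Z^2<2$, which includes the physical value $x=1.88$. The integrand
does not split into the two $Z$ decays of one diagram. However, after a Laplace
transformation in $m_H^2$ the phase space splits into the three ways of pairing
four leptons. As shown in Appendix~B, this leads to
\begin{equation}\label{fact}
\Gamma^{AB}=4G\cN\real\int_0^\infty d\kappa\,g(\kappa)\int_0^1d\tau\,
\Phi\Big(\frac{\tau m_H^2}z,\kappa\Big)\,
\Phi\Big(\frac{(1-\tau)m_H^2}{z^*},\kappa\Big),
\end{equation}
where $g(\kappa)=(1-\kappa)/(1+\kappa)^3$ and, with principal branches,
\begin{gather}\label{Phi}
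\Phi(\xi,\kappa)=\left[2\Li_2\Big(\frac y{y_+}\Big)+2\Li_2\Big(\frac y{y_-}\Big)
-\Li_2\Big(-\frac{y^2}\kappa\Big)\right]_{y=1-\xi/2}^{y=1},\\
y_\pm=1-\xi/2\pm\sqrt{(1-\xi/2)^2+\kappa}.\nonumber
\end{gather}
The two factors $\Phi$ belong to the diagrams A and B, and the weight $g$ belongs
to the like-sign pairs. Eq.~(\ref{fact}) is exact in $\Gamma_Z$.

\subsection{Narrow width expansion}
We return to massive leptons, set $\eps=\Gamma_Z/m_Z$, and assume $2m<m_Z$ and
\begin{equation}\label{window}
m_Z+2m<m_H<m+\sqrt{2m_Z^2+m^2}.
\end{equation}
The upper limit is $129.0\GeV$ for electrons and $130.7\GeV$ for $\tau$ leptons,
so all three flavours are covered. We now show that for small $\eps>0$
\begin{equation}\label{expansion}
\Gamma^{AB}=A_0+A_1\eps+A_2\eps^2+\ldots
\end{equation}
is a convergent power series, and we determine its odd terms.

Under the condition~(\ref{window}) no two propagators can be on shell together.
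For $s_a=s_b=m_Z^2$ one would need $m_H\ge2m_Z$. For $s_a=s_c=m_Z^2$ one would
need
\[
(m_H-m)^2\ge(p_1+p_3+p_4)^2=s_a+s_c+w-m^2\ge2m_Z^2+m^2 .
\]
The other cases follow by relabelling. Since phase space is compact, the four
slabs $|s_i-m_Z^2|\le\delta$ are disjoint for small $\delta$. Outside the slabs
the integrand is analytic in $\eps$. It is also even, because $\eps\to-\eps$ is
complex conjugation.

The four slabs contribute equally. The first one gives
$\real\int ds\,\rho(s;z,z^*)/(z-s)$ with
\begin{equation}\label{rho}
\rho(s;z_1,z_2)=2\cN\int dE_1dE_3\,\beta_b\,
\frac{K[N;z_2,z_2]}{z_1-s_b}\bigg|_{s_a=s}.
\end{equation}
This function is real for real arguments and analytic near $s=z_1=z_2=m_Z^2$. To
see the latter, use the three decay angles and
$\sqrt{s_b}=2m+\tau(m_H-\sqrt s-2m)$, $0\le\tau\le1$, as integration variables.
The domain is then fixed, and the three denominators stay away from zero. The
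only nonanalytic factors are $\sqrt\tau$ and $\sqrt{1-\tau}$, which do not
depend on $s$. Suppressing the last two arguments of $\rho$, we have for
$\imag z<0$
\[
\int_{m_Z^2-\delta}^{m_Z^2+\delta}\frac{\rho(s)\,ds}{z-s}
=\int_{m_Z^2-\delta}^{m_Z^2+\delta}\frac{\rho(s)-\rho(z)}{z-s}\,ds
+\rho(z)\ln\frac{\delta+z-m_Z^2}{\delta-z+m_Z^2}+i\pi\rho(z).
\]
The first two terms are analytic functions of $(z,z^*)$ which are real for real
arguments. Their real parts are therefore even power series in $\eps$, while the
real part of the last term is an odd one. This proves Eq.~(\ref{expansion}) and
gives
\begin{equation}\label{odd}
\sum_{n\ {\rm odd}}A_n\eps^n=-4\pi\imag\rho(z;z,z^*),\qquad
A_1=4\pi m_Z^2\left(\partial_s+\partial_{z_1}-\partial_{z_2}\right)\rho\,
\Big|_{s=z_1=z_2=m_Z^2}.
\end{equation}

The diagonal rate behaves as $\Gamma^{AA}=B/\eps+O(1)$. For $m=0$ one has
$B=\frac{4\pi}9\cN g_+^2xR$, where
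\[
R=\int_0^{(1-1/\sqrt x)^2}db\,\frac{\sqrt\lambda\,(\lambda+12b/x)}{(1/x-b)^2},
\qquad\lambda=\lambda(1,1/x,b),
\]
is the elementary function known from $H\to Z\ell^+\ell^-$~\cite{KM}, and
$\lambda$ is the K\"all\'en function. In Eq.~(\ref{fact}) the limit $\eps\to0$
can be taken under the integral, since $|\Phi|\le{\rm const}\,(1+\ln^2\kappa)$.
At most one of $\tau x$ and $(1-\tau)x$ exceeds~1, so at most one factor keeps
an imaginary part. With $\Psi(\xi,\kappa)=\real\Phi(\xi+i0,\kappa)$, the massless
narrow width coefficient is
\begin{equation}\label{limit}
\lim_{\Gamma_Z\to0}\frac{m_Z}{\Gamma_Z}\frac{\Gamma^{AB}}{\Gamma^{AA}}
=\frac{9G}{\pi g_+^2xR}\int_0^\infty d\kappa\,g(\kappa)\int_0^1d\tau\,
\Psi(\tau x,\kappa)\,\Psi((1-\tau)x,\kappa).
\end{equation}
The interference changes sign across each pole, so the signs of the coefficients
are not obvious. In Appendix~C we prove
\begin{equation}\label{signs}
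A_0>0,\qquad A_1<0\qquad\mbox{for $m=0$ and all $m_Z<m_H<\sqrt2\,m_Z$}.
\end{equation}

The pole regions, which were discarded in the limiting argument of
Ref.~\cite{GKN}, thus produce the leading width correction, and this correction
is of first order. It is visible in the $\tau$ lepton data in Table~2 of that
paper. The successive difference quotients $\Delta\Gamma^{AB}/\Delta\Gamma_Z$
between $\Gamma_Z=0.05\GeV$ and $2.4952\GeV$ are $-3.6$, $-3.7$, $-4.0$, $-4.1$
and $-4.2$ in units of $10^{-10}$. They add up to a reduction of the interference
by $4\,\%$ at the physical width.

\section{Single angle decay distributions}
The observable introduced in Ref.~\cite{GKN} is the distribution in the squared
mass $p^2$ and the opening angle $\theta$ of an oppositely charged pair in the
Higgs rest frame, averaged over the four such pairs. Eq.~(\ref{square}) and the
phase space are symmetric under $p_1\leftrightarrow p_2$ and under
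$p_3\leftrightarrow p_4$. The four distributions are therefore equal, and it
suffices to take the pair~$a$.

We introduce the sum and the difference of the lepton rapidities by
$E_{1,3}=m\cosh\frac12(\Sigma\pm\Delta)$, $\Sigma\ge|\Delta|$, and put
$\cosh\Delta_0=p^2/(2m^2)-1$. The relation
$p_1p_3=E_1E_3-|\vec p_1||\vec p_3|\cos\theta$ is linear in $\cosh\Sigma$ and has
the unique solution
\begin{equation}
\cosh\Sigma=\cosh\Delta+\frac{2(\cosh\Delta_0-\cosh\Delta)}{1-\cos\theta},
\qquad|\Delta|\le\Delta_0 .
\end{equation}
This avoids the four branches and the case distinctions of Ref.~\cite{GKN}. We
have $dE_1dE_3=\frac14m^2(\cosh\Sigma-\cosh\Delta)\,d\Sigma\,d\Delta$ and, at
fixed $\Delta$,
$(1-\cos\theta)\sinh\Sigma\,d\Sigma=(\cosh\Sigma-\cosh\Delta)\,d\cos\theta$.
Hence
\begin{equation}\label{angle}
\frac{d\Gamma}{dp^2\,d\cos\theta}=\frac{m^2}{4(1-\cos\theta)}
\int_{-\Delta_0}^{\Delta_0}d\Delta\,
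\frac{(\cosh\Sigma-\cosh\Delta)^2}{\sinh\Sigma}\,\Theta(s_b-4m^2)\,
\frac{d\Gamma}{ds_a\,dE_1dE_3}\bigg|_{s_a=p^2}
\end{equation}
for $4m^2<p^2<(m_H-2m)^2$. By Eq.~(\ref{spectrum}) the integrand is elementary.
It includes both pairings, their interference and all mass effects.

\section{Class II contributions}
The pair spectrum remains elementary when all tree diagrams are included. The
additional diagrams contain photon and Higgs propagators, which depend on one of
$s_a,\ldots,s_d$, and lepton propagators with denominators $m_H^2-e_j$. By
Eq.~(\ref{linear}), the spin-summed numerators are again polynomials in $s_c$ and
$s_d$. Up to a sign and an additive constant, every denominator that depends on
$\vec n$ is $s_c$, $s_d$ or $s_c-s_d$.

Ordinary partial fractions leave in each term at most one denominator of each
kind, raised to some power. Three such denominators obey $X_1-X_2-X_3=X_0$ with a
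constant $X_0$. If $X_0\ne0$ we repeatedly insert $1=(X_1-X_2-X_3)/X_0$, and
otherwise $1=(X_1-X_2)/X_3$, until one of them has disappeared. The numerator is
a polynomial in the other two, so only averages of the type $I_{jk}$ remain.
Higher negative powers are derivatives with respect to the constant terms, and
higher positive powers follow from the azimuthal average of Sec.~2.3. Real
constants are reached as limits, since the photon, Higgs and lepton denominators
do not vanish in phase space for $m>0$. The complete tree-level spectrum thus
consists of algebraic functions and logarithms, and Eq.~(\ref{angle}) applies to
it. We do not write out the class~II numerators.

We add a remark on the size of these terms. The four class~I graphs in Table~3 of
Ref.~\cite{GKN} represent two amplitudes, each appearing twice, as the equal
entries $M_{aa}=M_{ad}=M_{dd}$ show. The four class~II amplitudes are distinct.
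If each amplitude is counted once, the entries of that table give, in units of
$10^{-7}\GeV$,
\begin{equation}
\Gamma_{\rm I}=\tfrac14(M_{aa}+M_{bb}+2M_{ab})=1.30,\qquad
\Gamma_{\rm II}=\tfrac14\sum_{i,j}J_{ij}=0.164 .
\end{equation}
The class~II correction for $\tau$ leptons is then $12.6\,\%$. The $6\,\%$ quoted
there equals the ratio $J_{aa}/M_{aa}$ of single entries. This remark relies on
the tabulated numbers, which we have not recomputed.

\section{Conclusions}
We have obtained the spectrum of an oppositely charged pair in
$H\to Z^\ast Z^\ast\to\ell^+\ell^-\ell^+\ell^-$ in closed form, with the full
dependence on the lepton mass and the $Z$ width. One integration of this
elementary function gives the single angle distribution, and three give the rate.
For massless leptons the interference factorises, and two integrations suffice.
At the physical Higgs mass the interference has a convergent expansion in
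$\Gamma_Z/m_Z$ for all three flavours. For massless leptons we have proved that
it is constructive in the narrow width limit and decreases linearly with the
width. For $\tau$ leptons the same signs are indicated by the numerical results
of Ref.~\cite{GKN}, but we have not proved them.

\appendix
\numberwithin{equation}{section}
\section{Traces for the nondiagonal contribution}
Let $S_j=\slashed p_j+m$, $\chi=a_\ell-v_\ell\gamma_5$ and
$\tilde V^\mu(q)=\gamma^\mu\chi-\eta q^\mu$. With
$\slashed p_j-m=-\gamma_5S_j\gamma_5$ the spin sum becomes
\begin{equation}
-N=\Tr\left[S_3\tilde V^\mu(p_a)S_1\tilde V^\nu(p_c)S_4\tilde V_\mu(p_b)
S_2\tilde V_\nu(p_d)\right].
\end{equation}
The trace $T_{jk}$ collects the terms with $j$ factors $\eta$ from the vertices
$a,b$ and $k$ from the vertices $c,d$. Double insertions supply the factors
$\omega$ and $\omega'$, which gives Eq.~(\ref{N}). Moving $\chi$ through a Dirac
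matrix turns it into $\bar\chi=a_\ell+v_\ell\gamma_5$, with $\chi\bar\chi=g_-$.
The parts of $\chi^2$, $\chi^3$ and $\chi^4$ without $\gamma_5$ are $g_+$,
$a_\ell(a_\ell^2+3v_\ell^2)$ and $G$. A remaining $\gamma_5$ yields only the
parity-odd term that we have dropped.

The simplest trace is $T_{22}=\Tr[S_3S_1S_4S_2]$. Up to cyclic relabelling,
$T_{00}$ consists of
\begin{align*}
\Tr[\slashed p_3\gamma^\mu\slashed p_1\gamma^\nu\slashed p_4\gamma_\mu
\slashed p_2\gamma_\nu]&=-8uw,&
\Tr[\slashed p_3\gamma^\mu\slashed p_1\gamma^\nu\gamma_\mu\gamma_\nu]&=8t_a,\\
\Tr[\slashed p_3\gamma^\mu\gamma^\nu\slashed p_4\gamma_\mu\gamma_\nu]&=8w,&
\Tr[\gamma^\mu\gamma^\nu\gamma_\mu\gamma_\nu]&=-32,
\end{align*}
with the coefficients $G$, $m^2g_+g_-$, $m^2g_-^2$ and $m^4g_-^2$, respectively.

Next, $\gamma^\nu\chi S_4S_2\gamma_\nu\chi=2g_-s_b-2m\slashed p_b\chi^2$. The
trace of this matrix with $S_3S_1$ is $T_{20}$. Its trace with
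$S_3\slashed p_b\chi S_1$ follows from
\[
\Tr[S_3\slashed p_b\chi S_1]=4a_\ell m\omega,\qquad
\Tr[S_3\slashed p_b\chi S_1\slashed p_b\chi^2]
=2a_\ell(a_\ell^2+3v_\ell^2)R_a+8a_\ell m^2g_+s_b,
\]
and adding the term with $a\leftrightarrow b$ gives $T_{10}$. In the same way
$T_{12}$ follows from
\[
\Tr[S_3\slashed p_bS_1S_4S_2]=m(2R_a+8m^2s_b)+2ms_b(t_c+t_d),
\]
where the two terms come from the odd and the even part of $S_4S_2$.

Finally, $T_{11}$ is a sum of four cyclic images. Put $Q=P-p_1$ and
$n=Q^2-m^2=m_H^2-e_1$. Since $\slashed p_dS_4=(\slashed Q-m)S_4$ and
$S_3\slashed p_b=S_3(\slashed Q-m)$, one of the four is
\[
\Tr[S_3\slashed p_b\chi S_1\slashed p_d\chi S_4S_2]
=\Tr[(g_+\slashed p_1+mg_-)X],\qquad X=(\slashed Q-m)S_4S_2S_3(\slashed Q-m).
\]
Only the scalar and vector parts of $X$ contribute. The parts of $S_4S_2S_3$ of
rank two and three are odd under reversal of the order of Dirac matrices and
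cannot feed them. The scalar part of $S_4S_2S_3$ is $mn/2$, and its vector part
is $o=\frac12(s_bp_3+s_dp_4+(2m^2-w)p_2)$, with $2oQ=s_bs_d+m^2n$ and
$4op_1=T_{22}-2m^2n$. Hence $X$ has the scalar part $m(n^2/2-s_bs_d)$ and the
vector part $s_bs_dQ-no$. The trace equals
\[
g_+(2e_1s_bs_d-nT_{22})+4m^2a_\ell^2(n^2-2s_bs_d).
\]
Summing over the four leptons with $\sum e_j=2m_H^2$ gives $T_{11}$.

\section{Proof of the factorisation formula}
Let $m=0$ and $h=m_H^2$. In terms of the six invariants the phase space
measure~\cite{GGH} is
\begin{align}
\cM_h[f]&:=4h\int ds_a\,dE_1dE_3\,\langle f\rangle\nonumber\\
&=\int ds_a\,ds_b\,ds_c\,ds_d\,du\,dw\,
\frac{\delta(h-\sum s_i-u-w)}{\pi\sqrt{-\lambda(s_as_b,s_cs_d,uw)}}\,f,
\end{align}
taken over positive invariants with $\lambda<0$. Thus
$\Gamma^{AB}=(4G\cN/h)\real\cM_h[uw/(D_aD_bD_c^*D_d^*)]$.

We regard $s_as_b$, $s_cs_d$ and $uw$ as the squared lengths of three plane
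vectors $\vec r_j$ which form a triangle. This is the classical device behind
integrals of three Bessel functions and plane random walks~\cite{Watson}. For
functions of the lengths,
\[
\frac{dr_1^2\,dr_2^2\,dr_3^2}{\sqrt{-\lambda(r_1^2,r_2^2,r_3^2)}}
=\frac1\pi\,d^2r_1\,d^2r_2\,d^2r_3\,\delta^{(2)}(\vec r_1+\vec r_2+\vec r_3).
\]
Each pair of invariants has the Laplace transform
$\int ds\,ds'e^{-ys-y's'}\delta(ss'-r^2)=2K_0(2r\sqrt{yy'})$, whose plane Fourier
transform is $4\pi/(k^2+4yy')$. Writing the delta function as a Fourier integral
and putting $\kappa=k^2/4$, we find
\begin{equation}\label{laplace}
\int_0^\infty dh\,\cM_h\big[e^{-\sum y_is_i-y_uu-y_ww}\big]
=\int_0^\infty\frac{d\kappa}{(y_ay_b+\kappa)(y_cy_d+\kappa)(y_uy_w+\kappa)}.
\end{equation}
Now apply $\partial^2/\partial y_u\partial y_w$ at $y_u=y_w=1$ and set
$y_i=1-\alpha_i$. This gives
\[
\int_0^\infty dh\,e^{-h}\cM_h\big[uw\,e^{\sum\alpha_is_i}\big]=J(\alpha):=
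\int_0^\infty\frac{g(\kappa)\,d\kappa}
{[(1-\alpha_a)(1-\alpha_b)+\kappa]\,[(1-\alpha_c)(1-\alpha_d)+\kappa]}.
\]
Let $J_{\mathbf n}$ be the coefficient of $\prod\alpha_i^{n_i}$ in $J$, and
$n=\sum n_i$. By dimensional analysis $\cM_h[uw\prod s_i^{n_i}]$ is proportional
to $h^{n+5}$. Comparing coefficients and using Dirichlet's integral, we obtain
\[
\cM_h\Big[uw\prod s_i^{n_i}\Big]=J_{\mathbf n}\,\frac{h^{n+5}\prod n_i!}{(n+5)!}
=J_{\mathbf n}\int_{q_i\ge0}d^4q\,\Big(h-\sum q_i\Big)_+\prod q_i^{n_i}.
\]
For large $|z_1|$ and $|z_2|$ we may sum the geometric series,
\begin{equation}\label{simplex}
\cM_h\left[\frac{uw}{(s_a-z_1)(s_b-z_1)(s_c-z_2)(s_d-z_2)}\right]
=\int\frac{d^4q}{z_1^2z_2^2}\Big(h-\sum q_i\Big)_+
J\Big(\frac{q_a}{z_1},\frac{q_b}{z_1},\frac{q_c}{z_2},\frac{q_d}{z_2}\Big).
\end{equation}
We insert
$(h-\sum q_i)_+=h\int_0^1d\tau\,\Theta(\tau h-q_a-q_b)\,\Theta((1-\tau)h-q_c-q_d)$.
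The right hand side becomes
$h\int d\kappa\,g\int d\tau\,\Phi(\tau h/z_1,\kappa)\Phi((1-\tau)h/z_2,\kappa)$
with
\begin{equation}\label{tri}
\Phi(\xi,\kappa)=\xi^2\int_{\tau_j\ge0,\ \tau_1+\tau_2\le1}
\frac{d\tau_1\,d\tau_2}{(1-\tau_1\xi)(1-\tau_2\xi)+\kappa}.
\end{equation}

It remains to continue this identity to the physical point. Let $\mathcal D$ be
the half plane $\real\xi<2$, cut along $[1,2)$. The denominator in
Eq.~(\ref{tri}) has no zero for $\xi\in\mathcal D$ and $\kappa\ge0$. This is clear
for real $\xi<1$ and for $\tau_1\tau_2=0$. In the other cases, a vanishing
imaginary part would require
\[
\tau_1+\tau_2=2\tau_1\tau_2\real\xi<4\tau_1\tau_2\le\tau_1+\tau_2 ,
\]
which is impossible. Both sides of Eq.~(\ref{simplex}) are therefore analytic for
$h/z_1,h/z_2\in\mathcal D$. Since $\real(h/z)=x/(1+\eps^2)<2$, this proves
Eq.~(\ref{fact}).

For small real $\xi$, the symmetry $\tau_1\leftrightarrow\tau_2$ gives
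\[
\Phi=2\int_{1-\xi/2}^1\frac{dy}y\ln\frac{y^2+\kappa}{y(2-\xi-y)+\kappa}.
\]
This is Eq.~(\ref{Phi}), because $y(2-\xi-y)+\kappa=\kappa(1-y/y_+)(1-y/y_-)$. No
dilogarithm in Eq.~(\ref{Phi}) meets its cut for $\xi\in\mathcal D$. Indeed, the
end points are $y=1-\tau_1\xi$ with $\tau_1=0$ or $\frac12$. They have
$\real y>0$, so $-y^2/\kappa$ is not positive. If $y_\pm=\nu y$ with $0<\nu\le1$,
the denominator in Eq.~(\ref{tri}) would vanish at
$\tau_2=(1-\nu\tau_1)/(2-\nu)\le1-\tau_1$, with $\kappa$ replaced by
$\kappa/(\nu(2-\nu))$. This has just been excluded. Hence Eq.~(\ref{Phi}) holds
throughout $\mathcal D$.

\section{Signs of the first two coefficients}
In this Appendix $m=0$ and $1<x<2$.

\subsection{The constant term}
Differentiating Eq.~(\ref{tri}) for $\xi<1$ gives
$\partial_\xi\Phi=\int_0^\xi d\alpha/((1-\alpha)(1-\xi+\alpha)+\kappa)$.
Evaluating this integral and continuing to $0<\xi<2$, we find
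\[
\varphi(\xi,\kappa):=\partial_\xi\Psi
=\frac1r\ln\left|\frac{r+\xi/2}{r-\xi/2}\right|>0,\qquad
r=\sqrt{(1-\xi/2)^2+\kappa}.
\]
The limit of Eq.~(\ref{fact}) can then be written as
\begin{equation}\label{A0}
\frac{xA_0}{4G\cN}=\int_{\xi,\xi'\ge0}d\xi\,d\xi'\,(x-\xi-\xi')_+\,U,\qquad
U=\int_0^\infty d\kappa\,g(\kappa)\varphi(\xi,\kappa)\varphi(\xi',\kappa).
\end{equation}
The weight $g$ changes sign at $\kappa=1$, and
$\int_0^1g\,d\kappa=-\int_1^\infty g\,d\kappa=\frac14$. Where $r>\xi/2$, which
includes all $\kappa\ge1$, the function $\varphi$ decreases with $\kappa$. Where
$r<\xi/2$ one has $\varphi\ge4/\xi$. Moreover,
$\varphi(\xi,1)\le\ln\frac{2+\xi}{2-\xi}$.

For $\xi\le\frac85$ we have $\varphi(\xi,1)\le\ln9<\frac52\le4/\xi$. Therefore
$\varphi(\xi,\kappa)-\varphi(\xi,1)$ has the sign of $g(\kappa)$, and $U\ge0$
whenever $\xi,\xi'\le\frac85$.

For $\xi,\xi'<1$ the $\alpha$ integral shows that $\varphi$ is a series in
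$1/(1+\kappa)$ with nonnegative coefficients and leading term $\xi/(1+\kappa)$.
Since
\[
\int_0^\infty\frac{g(\kappa)\,d\kappa}{(1+\kappa)^{n+2}}=\frac{n+2}{(n+3)(n+4)}>0,
\]
we get $U\ge\xi\xi'/6$. The triangle $\xi+\xi'<1$ thus contributes at least
$(x-1)/144+1/720$ to Eq.~(\ref{A0}). This proves $A_0>0$ for $x\le\frac85$.

For $x>\frac85$ the triangle contributes more than $1/180$. In the region
$\xi>\frac85$ we have $\xi'<2-\xi<\frac25$ and
$U\ge-\frac14\varphi(\xi,1)\varphi(\xi',1)\ge-\frac12\xi'\ln\frac4{2-\xi}$. This
region and its mirror image subtract at most
\[
\frac16\int_0^{2/5}dy\,y^3\ln\frac4y
=\frac1{24}\Big(\frac25\Big)^4\Big(\ln10+\frac14\Big)<0.003<\frac1{180}.
\]
Hence $A_0>0$ in this case too.

\subsection{The linear term}
We set $m_H=1$ and $s=s_a$, and put $k=2(k_1+k_3)=1-s-s_b$. In Eq.~(\ref{rho}) we
use the variables
\[
\nu=\frac{2k_1}k,\qquad\psi=\frac{s\,s_b}{4k_1k_3},\qquad
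\zeta_c=\frac{s_c}{2k_1},\qquad\zeta_d=\frac{s_d}{2k_3},
\]
all of which lie in $[0,1]$. The cosine of the angle between $\vec c$ and
$\vec d$ is $2\psi-1$, so the distribution of $(\zeta_c,\zeta_d)$ depends on
$\psi$ only. With $q=\psi\nu(1-\nu)\le\frac14$ we have $s\,s_b=qk^2$ and
$qk^2+sk=s(1-s)$. Let $Y=s+2qk=\sqrt{s^2+4qs(1-s)}$. Then
\[
4\,dE_1dE_3=\frac{k^3}Y\,\nu(1-\nu)\,d\nu\,d\psi,\qquad
uw=k^2\nu(1-\nu)(1-\zeta_c)(1-\zeta_d),
\]
and therefore
\begin{equation}
\rho=\int d\mu\,\frac{k^5}{Y(z_1-s_b)(z_2-s_c)(z_2-s_d)}
\end{equation}
with a positive measure $d\mu$ that does not depend on $s$, $z_1$ or $z_2$. At
$z_1=z_2=s=1/x>\frac12$ the integrand is positive.

Implicit differentiation gives
\[
l:=-s\,\partial_s\ln k=\frac{s-s_b}{1-s+s_b},\qquad
s\,\partial_ss_b=-(2l+1)s_b,\qquad s\,\partial_ss_{c,d}=-l\,s_{c,d}.
\]
The operator $s(\partial_s+\partial_{z_1}-\partial_{z_2})$ of Eq.~(\ref{odd}) thus
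multiplies the integrand by
\begin{equation}
\Omega=2-5l-s\,\partial_s\ln Y-\frac{s+(2l+1)s_b}{s-s_b}
+(1-l)\left(\frac{s_c}{s-s_c}+\frac{s_d}{s-s_d}\right).
\end{equation}
From $s_b\le(1-\sqrt s)^2$ and $s>\frac12$ we get $l>1/\sqrt2$. From
$q\le\frac14$ we get $Y\partial_sY=s+2q(1-2s)>0$. The fraction following the $Y$
term is at least~1. The last term is nonpositive if $l\ge1$. If $l<1$, we use
$1-l<2s_b/(1-s+s_b)$ and, since $s_c+s_d\le k$,
\[
\frac{s_c}{s-s_c}+\frac{s_d}{s-s_d}\le\frac k{s-k}=\frac{1-s-s_b}{2s-1+s_b},
\]
so the last term is less than~2. Altogether $\Omega<3-5/\sqrt2<0$ everywhere,
which proves $A_1<0$.

\end{document}
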